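\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}

\begin{document}
\title[An Alon--F\"uredi bound for correspondence coloring]{A sharp Alon--F\"uredi bound for correspondence coloring of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple graph with $n$ vertices and $m$ edges. A \emph{cover} of $G$ assigns a list of colors to each vertex and a matching of forbidden pairs of colors to each edge. Let $S$ be the sum and $t$ the maximum of the list sizes. If the matchings are given by linear equations over a field, then, by a theorem of Alon and F\"uredi, a cover that has a coloring has at least $t^{(S-n-m)/(t-1)}$ of them.

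We find the form that this principle takes for arbitrary matchings. Every colorable cover has at least $t^{(S-n-3m/2)/(t-1)}$ colorings, and the constant $3/2$ is best possible. For colorings by an arbitrary group the constant can be lowered to $4/3$. For lists of equal size $k$, it follows that one coloring forces exponentially many at every density $m/n$ below $2(k-1)/3$. We show that this fails at density $(\sqrt3-1)k+O(1)$, but holds up to density $(1-o(1))k$ in graphs without large cliques.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices and $m$ edges. A \emph{cover} of $G$ consists of a finite non-empty list of colors $L(v)$ for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. Two matched colors are said to \emph{clash}. A \emph{coloring} of the cover is a choice of colors $\varphi(v)\in L(v)$ with no clash on any edge. The cover is \emph{$k$-fold} if all lists have size $k$, and \emph{full} if all matchings are perfect. This is the \emph{correspondence coloring}, or \emph{DP-coloring}, of Dvo\v{r}\'ak and Postle~\cite{DvorakPostle}. It contains both list coloring and the group coloring of Jaeger, Linial, Payan, and Tarsi~\cite{JaegerLPT}. Throughout the paper we write
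$$S=\sum_{v}|L(v)|\quad\text{and}\quad t=\max_v|L(v)|,$$
and we assume that $t\geqslant 2$.

Thomassen~\cite{Thomassen} proved that planar graphs have exponentially many colorings from lists of size $5$, and Langhede and Thomassen~\cite{LanghedeThomassen} did the same for $\mathbb Z_5$-colorings. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BosekGGSZ} discovered that in such results planarity is needed only to produce the first coloring. Sparsity supplies the others. If the clashes on each edge are described by a linear equation over a field, then their form of the Alon--F\"uredi theorem~\cite{AlonFuredi} shows that a colorable cover has at least
\begin{equation}\label{Field Bound}
t^{\frac{S-n-m}{t-1}}
\end{equation}
colorings. For $k$-fold covers this is exponential in $n$ at every density $m/n$ below $k-1$.

It is natural to ask what remains of this principle without a field. Dahlberg, Kaul, and Mudrock~\cite{DKM1,DKM2} obtained (\ref{Field Bound}) for full $3$-fold covers, and weaker bounds for larger prime powers $k$. Their bounds require $m<3n$, however large $k$ is. Lin and Mudrock~\cite{LinMudrock} recently proved (\ref{Field Bound}) for $k$-fold covers of $(k-1)$-degenerate graphs. Our main result applies to all graphs and all covers.

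\begin{theorem}\label{Theorem Main}
Every colorable cover of a simple graph with $n$ vertices and $m$ edges has at least
$$t^{\frac{S-n-3m/2}{t-1}}$$
colorings. The statement becomes false if $3/2$ is replaced by any smaller constant.
\end{theorem}

The covers showing that $3/2$ is optimal have lists of different sizes and partial matchings. However, (\ref{Field Bound}) also fails badly without these two features.

\begin{theorem}\label{Theorem Uniform}
Let $k\geqslant 4$ and $c_k=\min\{k-5/4,\,(\sqrt3-1)k+2\}$. There are arbitrarily large graphs with $m\leqslant c_kn+O_k(1)$ that have a full $k$-fold cover with exactly one coloring.
\end{theorem}

No polynomials are used in the proofs. We extend Kempe chains to covers, count the chains that can be switched in a given coloring, and turn this count into a bound on the number of colorings. The same argument gives the constant $4/3$ for colorings by any group, Abelian or not, and $g/(g-1)$ for graphs of girth at least $g$ (Theorem~\ref{Theorem Constants}). We also show that large cliques are unavoidable in examples like those of Theorem~\ref{Theorem Uniform} (Theorem~\ref{Theorem No Cliques}).

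Two limitations should be stated. For lists of equal size $k$ we locate the critical density only between about $0.666k$ and $0.733k$. Also, Theorem~\ref{Theorem Main} gives nothing for $5$-fold covers of planar triangulations, where exponential bounds have been proved by planar methods~\cite{PostleSR,DvorakSR}.

\section{The results}

\subsection{Kempe chains in covers}
Counting two-colored components is the classical way to show that a uniquely colorable graph has many edges (see~\cite{Xu}). For lists, the corresponding statement was proved algebraically by Akbari, Mirrokni, and Sadjad~\cite{AkbariMS}. Colors in a cover have no global names, so we need a definition of a Kempe chain that does not mention a pair of colors.

Fix a cover of $G$ and a coloring $\varphi$. An \emph{option} is a pair $(v,a)$ with $a\in L(v)\setminus\{\varphi(v)\}$. There are $S-n$ options. An edge $uv$ \emph{blocks} the option $(v,a)$ if the color $a$ at $v$ clashes with the color $\varphi(u)$ at $u$. An edge blocks at most one option at each of its ends.

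Form an auxiliary graph on the set of options by joining two options whenever they are blocked by the same edge of $G$. Its connected components are called \emph{chains}. For a chain $K$, let $|K|$ be the number of its options, and let $e(K)$ be the number of edges of $G$ that block at least one of them. No edge is counted for two chains, so
\begin{equation}\label{Chain Sums}
\sum_K|K|=S-n\quad\text{and}\quad \sum_K e(K)\leqslant m.
\end{equation}

Different edges of the auxiliary graph come from different edges of $G$. Hence $e(K)\geqslant |K|-1$. We call $K$ \emph{free} if $e(K)=|K|-1$. In this case $K$ is a tree, and every edge of $G$ that blocks an option of $K$ blocks options of $K$ at both of its ends. A free chain is \emph{switchable} if its options belong to distinct vertices and no two of them clash. To \emph{switch} such a chain is to recolor $v$ with $a$ for every $(v,a)\in K$.

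\begin{lemma}\label{Lemma Switch}
Switching a switchable chain produces a coloring.
\end{lemma}
\begin{proof}
There is no clash between two recolored vertices, or between two vertices that keep their colors. Suppose that $(v,a)\in K$ and that $a$ clashes with $\varphi(u)$ for some neighbor $u$ of $v$. Then the edge $uv$ blocks $(v,a)$. Since $K$ is free, it contains an option at $u$. So $u$ is recolored as well.
\end{proof}

Two special kinds of covers will be of interest. In a \emph{list cover}, colors at adjacent vertices clash exactly when they are equal. In a \emph{group cover}, the lists are subsets of a group $\Gamma$, and each edge $e=xy$, oriented from $x$ to $y$, has a label $\ell(e)\in\Gamma$. The colors $a$ at $x$ and $b$ at $y$ clash exactly when $a^{-1}b=\ell(e)$.

\begin{lemma}\label{Lemma Short Chains}
A free chain $K$ is switchable in each of the following cases:
\begin{enumerate}
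\item[(i)] $G$ has girth at least $g\geqslant 3$, and $|K|<g$;
\item[(ii)] the cover is a group cover, and $|K|<4$;
\item[(iii)] the cover is a list cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(u,a)$ and $(v,b)$ be distinct options of $K$. They are joined in $K$ by a path of length $d\leqslant g-2$, which gives a walk from $u$ to $v$ in $G$ along $d$ distinct edges. This walk is too short to contain a cycle. So it is a path, and $u\neq v$.

If $d\geqslant 2$, then $u$ and $v$ are not adjacent, since otherwise $G$ would have a cycle of length $d+1<g$. If $d=1$, then the edge $uv$ blocks $(u,a)$. Its matching pairs $a$ with $\varphi(v)$, and therefore not with $b$. In both cases the two options do not clash.

(ii) By (i) with $g=3$, we may assume that $K$ is a path on three options. They belong to distinct vertices because $G$ is simple, and consecutive ones do not clash, as above. It remains to compare the two ends.

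Define the \emph{shift} of an option $(v,a)$ to be $a\varphi(v)^{-1}$. If an edge $e$ oriented from $x$ to $y$ blocks $(x,a)$ and $(y,b)$, then
$$a^{-1}\varphi(y)=\ell(e)=\varphi(x)^{-1}b.$$
Thus $b\varphi(y)^{-1}=\varphi(x)a^{-1}$, which means that consecutive options have mutually inverse shifts. So the two ends of $K$ have the same shift. But options $(x,a)$ and $(y,b)$ with the same shift satisfy $a^{-1}b=\varphi(x)^{-1}\varphi(y)$, so they cannot clash.

(iii) If an edge $uv$ blocks two options, then these are $(u,\varphi(v))$ and $(v,\varphi(u))$. Hence the set $\{a,\varphi(v)\}$ is the same for all $(v,a)\in K$. So each vertex has at most one option in $K$. Two vertices receiving the same new color had the same old color, and therefore are not adjacent.
\end{proof}

\subsection{From switches to colorings}
The next lemma is a variant of the familiar fact that a subgraph of the hypercube with minimum degree $D$ has at least $2^D$ vertices. Its conclusion has the same shape as that of the Alon--F\"uredi theorem, and the convexity step at the end is taken from~\cite{BosekGGSZ}.

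\begin{lemma}\label{Lemma Counting}
Let $X$ be a non-empty subset of $A_1\times\dots\times A_n$, where $|A_i|\leqslant t$ for all $i$, and let $D$ be a real number. Suppose that for every $x\in X$ there is a set $Y_x\subseteq X\setminus\{x\}$ with $|Y_x|\geqslant D$ such that, for each $i$ and each $a\neq x_i$, at most one $y\in Y_x$ has $y_i=a$. Then
$$|X|\geqslant t^{\frac{D}{t-1}}.$$
\end{lemma}
\begin{proof}
Put $X_0=X$. For $i=1,2,\dots,n$, let $q_i$ be the number of values taken by the $i$th coordinate on $X_{i-1}$. Choose a least frequent one of these values, and let $X_i$ consist of the points of $X_{i-1}$ that take it. Then $|X_{i-1}|\geqslant q_i|X_i|$, and $X_n$ consists of a single point $x$. Thus $|X|\geqslant q_1q_2\cdots q_n$.

If a point $y\in Y_x$ first differs from $x$ in the $i$th coordinate, then $y\in X_{i-1}$. So there are only $q_i-1$ possibilities for $y_i$, and each of them is used by at most one point of $Y_x$. Hence
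$$D\leqslant |Y_x|\leqslant\sum_{i=1}^n(q_i-1).$$
Finally, $q\geqslant t^{(q-1)/(t-1)}$ for $1\leqslant q\leqslant t$, because the right side is convex in $q$ and equality holds at both endpoints. Multiplying these inequalities for $q=q_1,\dots,q_n$ proves the lemma.
\end{proof}

\subsection{The lower bound}
Every simple graph has girth at least $3$. So the first part of Theorem~\ref{Theorem Main} is the case $g=3$ of the following statement.

\begin{theorem}\label{Theorem Constants}
Every colorable cover of a simple graph $G$ has at least
$$t^{\frac{S-n-\alpha m}{t-1}}$$
colorings, where we may take
\begin{enumerate}
\item[(i)] $\alpha=g/(g-1)$, if $G$ has girth at least $g\geqslant 3$;
\item[(ii)] $\alpha=4/3$, for group covers;
\item[(iii)] $\alpha=1$, for list covers.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be any coloring, and give each of its chains the weight
$$w(K)=|K|-\alpha e(K).$$
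By (\ref{Chain Sums}), the total weight is at least $D=S-n-\alpha m$. Since $\alpha\geqslant1$ and $e(K)\geqslant|K|-1$, every chain has weight at most $1$.

We claim that every chain of positive weight is switchable. Such a chain has $e(K)<|K|$, so it is free. In case (iii) this is enough, by Lemma~\ref{Lemma Short Chains}. In the other cases $\alpha=g/(g-1)$, where we put $g=4$ in case (ii). The weight of a free chain is then
$$w(K)=|K|-\frac{g}{g-1}(|K|-1)=\frac{g-|K|}{g-1}.$$
It is positive only if $|K|<g$, and Lemma~\ref{Lemma Short Chains} applies again.

So $\varphi$ has at least $D$ switchable chains. Let $Y_\varphi$ be the set of colorings obtained by switching one of them, as in Lemma~\ref{Lemma Switch}. Different chains have no option in common. Hence $|Y_\varphi|\geqslant D$, and for every option $(v,a)$ at most one member of $Y_\varphi$ gives $v$ the color $a$. The assertion now follows from Lemma~\ref{Lemma Counting}, applied to the set of all colorings.
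\end{proof}

Case (iii) is already contained in (\ref{Field Bound}). We include it to show that the argument loses nothing for ordinary lists.

\subsection{Uniquely colorable covers of cliques}
In a general cover, a free chain with three options may fail to be switchable, because its two ends may clash. Such a chain spends two edges on three options. We now build covers in which almost every edge is spent in this way, and no other recoloring is possible either.

\begin{theorem}\label{Theorem Clique}
For every $r\geqslant 2$, the complete graph with vertices $v_1,\dots,v_{2r}$ has a cover with exactly one coloring, in which
$$|L(v_1)|=r,\qquad |L(v_2)|=r+1,\qquad |L(v_{2s-1})|=|L(v_{2s})|=r+s-1\quad(2\leqslant s\leqslant r).$$
\end{theorem}
\begin{proof}
The colors are $1,2,\dots,2r$. Put into $L(v_i)$ all colors $c\leqslant i$ and all odd colors $c>i$. Then, for every even $j\geqslant4$, remove the color $j-1$ from $L(v_j)$. The lists have the stated sizes.

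On the edge $v_iv_j$, with $i<j$, we declare the following clashes:
\begin{enumerate}
\item[(a)] color $c$ at $v_i$ clashes with color $c$ at $v_j$, for every $c\in L(v_i)\cap L(v_j)$;
\item[(b)] if $j$ is even and $i\leqslant j-2$, then color $j-1$ at $v_i$ clashes with color $j$ at $v_j$.
\end{enumerate}
In the situation of (b) we have $j-1\notin L(v_j)$ and $j\notin L(v_i)$. So the pair in (b) is disjoint from the pairs in (a), and the clashes form a matching.

Giving each vertex $v_i$ the color $i$ creates no clash. Let $v_i\mapsto\pi(i)$ be any coloring. By (a), the map $\pi$ is a permutation of $\{1,\dots,2r\}$. Suppose that it is not the identity, and let $z$ be the largest number that it moves. Then $z=\pi(i)$ for some $i<z$. Since $z\in L(v_i)$, the number $z$ is odd. So $j=z+1$ is even, $j\leqslant 2r$, and $i\leqslant j-2$. By the choice of $z$ we have $\pi(j)=j$, while $\pi(i)=j-1$. This is a clash of type (b), a contradiction.
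\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem Main}]
The lower bound was proved in Theorem~\ref{Theorem Constants}. The cover in Theorem~\ref{Theorem Clique} has $m=2r^2-r$ and
$$S-n=1+2\sum_{s=1}^r(r+s-2)=3r^2-3r+1.$$
If $\alpha<3/2$, then $S-n-\alpha m>0$ for large $r$. So the bound with $\alpha$ in place of $3/2$ would give more than one coloring, which is false.
\end{proof}

\subsection{Lists of equal size}
To equalize the lists we attach many copies of these cliques to a fixed graph whose colors are forced.

\begin{lemma}\label{Lemma Base}
For every $k\geqslant 3$ and all sufficiently large $N$, the complete graph $K_N$ has a full $k$-fold cover with exactly one coloring.
\end{lemma}
\begin{proof}
Let all lists be $\{1,\dots,k\}$. For each edge, independently, choose a uniformly random perfect matching among those that do not pair $1$ with $1$. The constant assignment $1$ is a coloring. On a given edge, every pair of colors other than $(1,1)$ clashes with probability at least $p=(k-2)/(k-1)^2$.

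If an assignment differs from $1$ on $j$ vertices, then at least $j(N-1)/2$ edges meet these vertices. So the expected number of other colorings is at most
$$\sum_{j\geqslant1}\left(Nk(1-p)^{(N-1)/2}\right)^j,$$
which is less than $1$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem Uniform}]
Fix a clique $B$ on at least $k$ vertices, with a cover given by Lemma~\ref{Lemma Base}. Let $2\leqslant r\leqslant k$. A \emph{block} is a copy of $K_{2r}$ with the cover from Theorem~\ref{Theorem Clique}. Take $B$ together with any number of disjoint blocks, and let $\varphi$ be the unique coloring of this union. We modify the cover in three steps.

First, in each block, shorten every list longer than $k-1$ to size $k-1$, keeping the color used by $\varphi$. Clearly $\varphi$ is still the only coloring.

Second, fill every list in each block up to size $k$ with \emph{new} colors. Each block vertex $v$ gets at least one new color. For each new color $a$ of $v$, join $v$ to a vertex $b$ of $B$, using different vertices $b$ for different new colors of $v$. Let $a$ clash with $\varphi(b)$ on this edge. Every coloring agrees with $\varphi$ on $B$. So it uses no new color, and hence equals $\varphi$.

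Third, extend all matchings to perfect ones without creating a clash in $\varphi$. On an edge $vb$ added in the second step, the color $\varphi(b)$ is already matched, so any extension will do. On an edge $uv$ of a block, if $\varphi(u)$ is unmatched, we first match it with a new color of $v$. After that, any extension will do. Additional clashes cannot create colorings, so we obtain a full $k$-fold cover whose only coloring is $\varphi$.

It remains to count the edges. Each block contributes $r(2r-1)$ edges, and one more edge for each of its new colors. For $r=2$ the original lists have sizes $2,3,3,3$, so none is shortened. A block then contributes $6+(4k-11)=4k-5$ edges, that is, $k-5/4$ edges per vertex.

For general $r$, each of the vertices $v_{2s-1}$ and $v_{2s}$ gets at most $1+\max\{0,k-r-s\}$ new colors. So a block has at most $2r+(k-r)^2$ new colors, and the number of edges it contributes per vertex is at most
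$$\frac{r(2r-1)+2r+(k-r)^2}{2r}=\frac{3r}{2}+\frac{k^2}{2r}-k+\frac12.$$
For $r=\lceil k/\sqrt3\rceil$ this is at most $(\sqrt3-1)k+2$. The number of edges inside $B$ depends only on $k$, and the theorem follows.
\end{proof}

For large $k$ we have $c_k<3(k-1)/4$. So these covers have a single coloring at a density where, by Theorem~\ref{Theorem Constants}, every colorable $k$-fold group cover has exponentially many.

\subsection{Graphs without large cliques}
The blocks above are cliques of order proportional to $k$. We now show that when large cliques are excluded, exponential growth holds in almost the whole range of densities covered by (\ref{Field Bound}). Recall that $\chi_{DP}(G)$ is the least $j$ such that every $j$-fold cover of $G$ is colorable. We use the following result.

\begin{theorem}[Bonamy, Kelly, Nelson, and Postle,~\cite{BonamyKNP}]\label{Theorem BKNP}
If $\Delta$ is sufficiently large, then every graph $G$ with maximum degree at most $\Delta$ and no clique of size $\omega$ satisfies
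$$\chi_{DP}(G)\leqslant 72\Delta\sqrt{\frac{\ln\omega}{\ln\Delta}}.$$
\end{theorem}

\begin{theorem}\label{Theorem No Cliques}
For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $k_0$ such that the following holds for all $k\geqslant k_0$. If $G$ has clique number less than $k^{\delta}$ and $m\leqslant(1-\varepsilon)kn$, then every colorable $k$-fold cover of $G$ has at least $2^{\varepsilon n/2}$ colorings.
\end{theorem}
\begin{proof}
Put $\Delta=\lfloor 8k/\varepsilon\rfloor$. Start with the set $Z$ of vertices of degree greater than $\Delta$. There are at most $\varepsilon n/4$ of them. As long as some vertex outside $Z$ has at least $(1-\varepsilon/4)k$ neighbors in $Z$, add it to $Z$. The edges from the added vertex to the current set $Z$ are different for different steps, so the number of steps is at most
$$\frac{m}{(1-\varepsilon/4)k}\leqslant\frac{1-\varepsilon}{1-\varepsilon/4}\,n\leqslant\left(1-\frac{3\varepsilon}{4}\right)n.$$
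Hence the set $U$ of the remaining vertices has size at least $\varepsilon n/2$.

Fix a coloring $\varphi$ and keep it on $Z$. From the list of each vertex of $U$, remove the colors that clash with the colors of its neighbors in $Z$. More than $\varepsilon k/4$ colors remain in each list. Every coloring of the resulting cover of $G[U]$, together with $\varphi$ on $Z$, is a coloring of the original cover.

Apply Theorem~\ref{Theorem BKNP} to $G[U]$ with $\omega=\lceil k^\delta\rceil$. For large $k$ it gives
$$j:=\chi_{DP}(G[U])\leqslant\frac{576k}{\varepsilon}\sqrt{2\delta}.$$
We choose $\delta$ so that the right side equals $\varepsilon k/8$. Now pick, independently and uniformly, a $j$-element subset of each remaining list. There is always a coloring of $G[U]$ from these subsets. On the other hand, any particular coloring lies in them with probability at most $2^{-|U|}$. So there are at least $2^{|U|}\geqslant 2^{\varepsilon n/2}$ colorings.
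\end{proof}

\section{Discussion}
We close with some consequences of the results and with the questions they leave open.

Theorem~\ref{Theorem Constants} needs only one coloring of the given cover. So it applies to families of graphs whose covers need not be colorable at all. For example, a graph of Euler genus $\gamma$ with $n\geqslant3$ vertices has at most $3n-6+3\gamma$ edges, and at most $2n-4+2\gamma$ edges if it is triangle-free. Taking $g=3$ and $g=4$, we obtain the following.

\begin{corollary}
Let $G$ be a graph of Euler genus $\gamma$ on $n\geqslant3$ vertices. Every colorable $6$-fold cover of $G$ has at least $6^{(n+18-9\gamma)/10}$ colorings. If $G$ is triangle-free, then every colorable $4$-fold cover has at least $4^{(n+16-8\gamma)/9}$ colorings.
\end{corollary}

Simplicity of the graph is essential in Theorem~\ref{Theorem Main}. For multigraphs, with a separate matching on each edge, switching only the one-element free chains gives the constant $2$. This is optimal as well. Join two vertices with lists of size $k$ by $k$ edges whose matchings together contain every pair of colors but one. Then there is exactly one coloring, with $S-n=2k-2$ and $m=k$.

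Let $\tau_k$ be the supremum of the numbers $d$ such that all colorable $k$-fold covers of simple graphs with $m\leqslant dn$ have exponentially many colorings. Theorems~\ref{Theorem Main} and~\ref{Theorem Uniform} give, for $k\geqslant4$,
$$\tfrac23(k-1)\leqslant\tau_k\leqslant c_k.$$
We do not know the asymptotic value of $\tau_k/k$, or whether $\tau_5>3$. The latter would extend the corollary to $5$-fold covers. The graphs in Theorem~\ref{Theorem Uniform} have $\chi_{DP}>k$, so they do not decide whether (\ref{Field Bound}) holds for $k$-fold covers of graphs with $\chi_{DP}\leqslant k$, a possibility raised in~\cite{DKM2}. Nor do our results settle the question of Thomassen~\cite{Thomassen} whether planar graphs have at least $60\cdot2^{n-3}$ colorings from lists of size $5$.

For group covers we know of no example that requires a constant larger than $1$. The polynomials of~\cite{BosekGGSZ} give the constant $1$ when the group is cyclic or is the additive group of a field. For two vertices joined by parallel edges, the Kemperman--Scherk theorem~\cite{Kemperman} shows that a unique coloring forces $m\geqslant S-n$ in every Abelian group. This suggests the following many-variable version of that theorem.

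\begin{conjecture}
For every Abelian group $\Gamma$, every colorable group cover over $\Gamma$ has at least $t^{(S-n-m)/(t-1)}$ colorings.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AkbariMS} S.~Akbari, V.~S.~Mirrokni, and B.~S.~Sadjad, A relation between choosability and uniquely list colorability, \emph{J. Combin. Theory Ser. B} 96 (2006), 577--583.

\bibitem{AlonFuredi} N.~Alon and Z.~F\"uredi, Covering the cube by affine hyperplanes, \emph{European J. Combin.} 14 (1993), 79--83.

\bibitem{BonamyKNP} M.~Bonamy, T.~Kelly, P.~Nelson, and L.~Postle, Bounding $\chi$ by a fraction of $\Delta$ for graphs without large cliques, \emph{J. Combin. Theory Ser. B} 157 (2022), 263--282.

\bibitem{BosekGGSZ} B.~Bosek, J.~Grytczuk, G.~Gutowski, O.~Serra, and M.~Zaj\k{a}c, Graph polynomials and group coloring of graphs, arXiv:2012.03230.

\bibitem{DKM1} S.~L.~Dahlberg, H.~Kaul, and J.~A.~Mudrock, An algebraic approach for counting DP-3-colorings of sparse graphs, \emph{European J. Combin.} 118 (2024), 103890.

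\bibitem{DKM2} S.~L.~Dahlberg, H.~Kaul, and J.~A.~Mudrock, A polynomial method for counting colorings of sparse graphs, arXiv:2312.11744.

\bibitem{DvorakPostle} Z.~Dvo\v{r}\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{DvorakSR} Z.~Dvo\v{r}\'ak and E.~Smith-Roberge, Weak degeneracy with availability for planar graphs, arXiv:2611.25850.

\bibitem{JaegerLPT} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi, Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties, \emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{Kemperman} J.~H.~B.~Kemperman, On complexes in a semigroup, \emph{Indag. Math.} 18 (1956), 247--254.

\bibitem{LanghedeThomassen} R.~Langhede and C.~Thomassen, Exponentially many $\mathbb Z_5$-colorings in simple planar graphs, arXiv:2011.12163.

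\bibitem{LinMudrock} E.~Lin and J.~A.~Mudrock, Lower bounds on the DP color function via degeneracy, arXiv:2612.22875.

\bibitem{PostleSR} L.~Postle and E.~Smith-Roberge, Exponentially many correspondence colourings of planar and locally planar graphs, arXiv:2309.17291.

\bibitem{Thomassen} C.~Thomassen, Exponentially many 5-list-colorings of planar graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 571--583.

\bibitem{Xu} S.~Xu, The size of uniquely colorable graphs, \emph{J. Combin. Theory Ser. B} 50 (1990), 319--320.

\end{thebibliography}

\end{document}
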